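\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thrm1}{Theorem 1}
\newtheorem*{thrm2}{Theorem 2}
\newtheorem*{thrm3}{Theorem 3}
\newtheorem*{coro*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{The well-ordering of finitely generated braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction of the Dehornoy ordering to an arbitrary finitely generated submonoid of the braid group~$B_n$. Whenever this restriction is a well-ordering, its type is at most~$\omega^{\omega^{n-2}}$, whatever the number of generators. We compute the exact type of every monoid covered by Laver's well-ordering theorem, and we list the ordinals that occur. By contrast, for $n\ge8$, no algorithm decides whether a finitely generated submonoid is well-ordered. The proofs combine maximal order types with the Nielsen--Thurston action of braids on the line.
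\end{abstract}

\maketitle

The braid group~$B_n$ carries a left-invariant linear ordering~$<$, constructed by Dehornoy in~\cite{Dehornoy}. Laver proved in~\cite{Laver} that $<$ well-orders every submonoid generated by finitely many \emph{half-twists}, that is, conjugates of the Artin generators. We call such a submonoid a \emph{Laver monoid}. His proof goes through Higman's Lemma, and it does not determine the order type. For a monoid with $r$~generators, it only gives the bound~$\omega^{\omega^{r-1}}$, which grows with~$r$.

Two cases of this problem have been solved. Burckel~\cite{Burckel} showed that the positive braid monoid has type~$\omega^{\omega^{n-2}}$. Fromentin~\cite{Fromentin} obtained the same value for the dual braid monoid of~\cite{BKL}, and he pointed out that Laver's argument leaves the general case open. Ito extended both results to the finite Thurston-type orderings~\cite{Ito1,Ito2}.

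Our first result says that the ordinal found in these two cases is an absolute bound. It makes no assumption on the generators.

\begin{thrm1}
For $n\ge2$, every finitely generated submonoid of~$B_n$ that is well-ordered by~$<$ has order type at most~$\omega^{\omega^{n-2}}$.
\end{thrm1}

Our second result solves the problem for all Laver monoids. A finite nonempty set~$A$ of half-twists is called \emph{connected} if its non-commutation graph is connected. There is then a smallest punctured disc~$D(A)$ supporting~$A$. The \emph{height}~$h(A)$ is the largest length of a chain of connected subsets of~$A$ along which these discs strictly increase.

\begin{thrm2}
Let $A$ be a finite set of half-twists of~$B_n$. Let $A_1,\dots,A_s$ be its connected components, numbered so that $\max A_1>\dots>\max A_s$ holds, and put $h_i=h(A_i)$. Then the monoid generated by~$A$ has order type
\[
\omega^{\,\omega^{h_s-1}+\dots+\omega^{h_1-1}}.
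\]
\end{thrm2}

\begin{coro*}
The order types of the Laver monoids of~$B_n$ are exactly
\begin{enumerate}
\item[$(i)$] the ordinals $\omega^k$ with $0\le 2k\le n$, and
\item[$(ii)$] the ordinals $\omega^{\omega^{e_1}+\dots+\omega^{e_t}+k}$ with $t\ge1$, $e_1\ge\dots\ge e_t\ge1$, $k\ge0$ and $e_1+\dots+e_t+t+2k\le n-1$.
\end{enumerate}
\end{coro*}

Our third result shows that no such effective description exists for arbitrary generators.

\begin{thrm3}
For $n\ge8$, no algorithm decides whether a given finite subset of~$B_n$ generates a monoid that is well-ordered by~$<$.
\end{thrm3}

The approaches of~\cite{Burckel,Fromentin,Ito1,Ito2} rest on normal forms, and these are not available in an arbitrary submonoid. We use none. We compare braids pointwise on the Nielsen--Thurston line, following Short and Wiest~\cite{SW}, and we bound the maximal order type of this comparison, in the sense of de Jongh and Parikh~\cite{JP}. The main point is that a set of generators either dominates the whole monoid, or has a strictly simpler support.

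Section~\ref{S:Frame} contains the background material. In Section~\ref{S:Pointwise}, we introduce the pointwise preordering and reduce upper bounds to a question about dominating sets. Section~\ref{S:Key} describes the groups of braids that have a common fixed point. Theorem~1 is proved in Section~\ref{S:Main}, Theorem~2 and its corollary in Section~\ref{S:Laver}, and Theorem~3 in Section~\ref{S:Undec}.

\section{The general framework}
\label{S:Frame}

For a set~$S$ of braids, $M_S$ denotes the monoid generated by~$S$, and $\langle S\rangle$ denotes the group generated by~$S$.

\subsection{The braid ordering and the action on the line}

We use the convention of~\cite{Fromentin}. A braid is \emph{$\sigma_i$-positive} if it is represented by a word that contains~$\sigma_i$, and contains neither $\sigma_i\inv$ nor any $\sigma_j^{\pm1}$ with $j>i$. Then $\beta<\beta'$ means that $\beta\inv\beta'$ is $\sigma_i$-positive for some~$i$.

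Let $D_n$ be the disc with $n$~punctures, equipped with a hyperbolic metric in which the boundary is geodesic and the punctures are cusps. Its universal cover is compactified into a closed disc. Fix a lift~$\Pi$ of~$\partial D_n$ and a point~$*$ on~$\Pi$. Removing the closure of~$\Pi$ from the boundary circle leaves a line~$\Lambda$. Every braid has a lift that fixes~$\Pi$ pointwise, and this defines an action of~$B_n$ on~$\Lambda$ by increasing homeomorphisms.

\begin{prop}[\cite{SW}, see also \cite{DDRW}]
\label{P:SW}
For a suitable orientation of~$\Lambda$:

$(i)$ every half-twist~$a$ satisfies $a\eta\ge\eta$ for all $\eta$ in~$\Lambda$;

$(ii)$ there is a point~$\xi$ in~$\Lambda$ such that $\beta<\beta'$ is equivalent to $\beta\xi<\beta'\xi$.
\end{prop}

The point~$\xi$ is fixed once and for all. Its stabilizer is trivial.

\subsection{Discs and windows}

By a \emph{disc} we mean either $D_n$, or a subdisc~$Y$ that is bounded by a simple closed geodesic. We write $|Y|$ for its number of punctures, which is at least~$2$. The braids supported in~$Y$ form a group~$B(Y)\cong B_{|Y|}$, and $T_Y$ denotes its full twist. A \emph{family} is a set~$\YY$ of pairwise disjoint discs. We put $B(\YY)=\prod_{Y\in\YY}B(Y)$.

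Assume $\YY\ne\{D_n\}$. Consider the preimage in the universal cover of the complement of the discs of~$\YY$, and let $O$ be its component that contains~$\Pi$. Each lift of a curve~$\partial Y$ that bounds~$O$ cuts off an open interval of~$\Lambda$. We call this interval a \emph{window of~$\YY$ over~$Y$}. For $\YY=\{D_n\}$, the only window is~$\Lambda$. The windows of the family~$\{Y\}$ are simply called the windows of~$Y$. Thus, for $Y\ne D_n$, a point~$\eta$ lies in a window of~$Y$ if and only if the geodesic from~$*$ to~$\eta$ crosses a lift of~$\partial Y$.

\begin{lemm}
\label{L:Window}
Let $\YY$ be a family, and let $Y$ belong to~$\YY$.

$(i)$ The group $B(\YY)$ preserves each window and fixes every point that lies in no window.

$(ii)$ Any two windows over~$Y$ are related by an increasing bijection that commutes with~$B(\YY)$.

$(iii)$ The braid $T_Y$ is central in~$B(\YY)$, and we have $T_Y\eta>\eta$ on every window over~$Y$.
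\end{lemm}

\begin{proof}
For $\YY=\{D_n\}$, only $(iii)$ needs a proof, so we assume $\YY\ne\{D_n\}$ in $(i)$ and~$(ii)$. The lifts of the elements of~$B(\YY)$ are the identity on~$O$, which gives~$(i)$. The deck transformations that preserve~$O$ commute with these lifts, and they permute the windows over~$Y$ transitively. This gives~$(ii)$.

For $(iii)$, let $J$ be a window over~$Y$, and let $\widetilde Y$ be the lift of~$Y$ adjacent to the geodesic that defines~$J$. On the cusps of~$\widetilde Y$, the braid~$T_Y$ acts as a nontrivial deck translation along that geodesic. So it has an orbit that tends to both ends of~$J$, and hence it has no fixed point in~$J$. As $T_Y$ is a product of half-twists, it moves points upwards.
\end{proof}

A half-twist~$a$ generates $B(Y_a)$ for a unique disc~$Y_a$ with two punctures, and we have $a^2=T_{Y_a}$. So $a$ moves the points of the windows of~$Y_a$ strictly upwards, and it fixes all other points. Two distinct half-twists $a,b$ commute if and only if the geodesics $\partial Y_a$ and~$\partial Y_b$ do not cross.

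\subsection{Maximal order types}

For a well-quasi-ordered set~$Q$, let $o(Q)$ be the largest order type of a linear extension of the associated partial ordering. The natural sum and product of ordinals are denoted by $\oplus$ and~$\otimes$.

\begin{prop}[\cite{JP}]
\label{P:JP}
$(i)$ The ordinal $o(Q)$ is the supremum, over $x$ in~$Q$, of the ordinals $o(\{y\in Q\mid x\not\pre y\})+1$.

$(ii)$ If $Q'$ is a subset of~$Q$, or the image of~$Q$ under a non-decreasing map, then $o(Q')\le o(Q)$ holds.

$(iii)$ We have $o(Q\times Q')=o(Q)\otimes o(Q')$. For subsets $Q,Q'$ of a common well-quasi-ordered set, we have $o(Q\cup Q')\le o(Q)\oplus o(Q')$.
\end{prop}

We recall that the ordinals below~$\omega^{\omega^e}$ are closed under $\oplus$ and~$\otimes$.

\section{The pointwise preordering}
\label{S:Pointwise}

\subsection{Admissible pairs}

\begin{defi}
Let $A$ be a finite subset of~$B_n$, and let $X$ be a subset of~$\Lambda$. The pair $(A,X)$ is \emph{admissible} if we have $a\eta\in X$ and $a\eta\ge\eta$ for all $a$ in~$A$ and $\eta$ in~$X$. In this case, for $\beta,\beta'$ in~$M_A$, we write $\beta\pre\beta'$ if $\beta\eta\le\beta'\eta$ holds for every~$\eta$ in~$X$.
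\end{defi}

The relation~$\pre$ is compatible with multiplication on both sides, and $1\pre a$ holds for every~$a$ in~$A$. So, if a word on~$A$ is obtained from another one by deleting letters, then the first braid is $\pre$-below the second. By Higman's Lemma~\cite{Higman}, $\pre$ is a well-quasi-ordering of~$M_A$. For subsets of~$M_A$, the notation~$o$ always refers to~$\pre$.

\begin{lemm}
\label{L:Criterion}
For a finite subset~$A$ of~$B_n$, the following are equivalent:

$(i)$ the monoid $M_A$ is well-ordered by~$<$;

$(ii)$ we have $\beta\inv a\beta\ge1$ for all $a$ in~$A$ and $\beta$ in~$M_A$;

$(iii)$ the pair $(A,M_A\xi)$ is admissible.

\noindent Moreover, if $(A,X)$ is admissible and $X$ contains~$\xi$, the order type of $(M_A,<)$ is at most~$o(M_A)$.
\end{lemm}

\begin{proof}
If $a\beta<\beta$ holds, then $\beta>a\beta>a^2\beta>\cdots$ is an infinite descending sequence. So $(i)$ implies~$(ii)$. Conditions $(ii)$ and~$(iii)$ are equivalent by Proposition~\ref{P:SW}. Finally, if $(A,X)$ is admissible and $X$ contains~$\xi$, then $\beta\pre\beta'$ implies $\beta\le\beta'$. So $<$ is a linear extension of a well-quasi-ordering, which gives $(i)$ and the bound.
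\end{proof}

\subsection{Dominating sets}

In this subsection, $(A,X)$ is an admissible pair.

\begin{defi}
For $S'\subseteq S\subseteq A$, we say that $S'$ \emph{dominates}~$S$ if, for each $a$ in~$S$, there exists $w$ in~$M_{S'}$ satisfying $a\pre w$.
\end{defi}

The next proof adapts the way words are cut in the analysis of Higman's ordering~\cite{JP}. We count dominating subalphabets instead of the full alphabet.

\begin{lemm}
\label{L:Cut}
Put $\delta=\omega^{\omega^e}$, and let $S$ be a subset of~$A$. If $o(M_{S'})<\delta$ holds for every subset~$S'$ of~$S$ that does not dominate~$S$, then we have $o(M_S)\le\delta$.
\end{lemm}

\begin{proof}
If the empty set dominates~$S$, we have $o(M_S)=1$, so assume it does not. Fix $x$ in~$M_S$. There is an integer~$L$ such that, for every dominating subset~$S'$, the braid~$x$ is $\pre$-below some word of length at most~$L$ on~$S'$.

Let $y$ be a word on~$S$. Repeatedly cut off the shortest prefix whose set of letters dominates~$S$. We obtain
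\[
y=y_1b_1\,y_2b_2\cdots y_qb_q\,y_{q+1},
\]
where each $b_i$ is a letter, the set of letters of~$y_ib_i$ dominates~$S$, and that of~$y_i$ does not.

Assume $q\ge L\,2^{|S|}$. Then at least $L$ of the factors~$y_ib_i$ have the same set of letters~$S'$. So every word of length at most~$L$ on~$S'$ can be obtained from~$y$ by deleting letters, and we have $x\pre y$.

Hence $\{y\in M_S\mid x\not\pre y\}$ is included in a finite union of sets of the form $M_{S_1}b_1\cdots M_{S_q}b_qM_{S_{q+1}}$, where no~$S_i$ dominates~$S$. Such a set is the image of $M_{S_1}\times\dots\times M_{S_{q+1}}$ under a non-decreasing map. By Proposition~\ref{P:JP}$(ii)$ and~$(iii)$, the maximal order type of the union is less than~$\delta$. We conclude using Proposition~\ref{P:JP}$(i)$.
\end{proof}

Domination can be checked one disc at a time. Assume $S'\subseteq S\subseteq A\cap B(\YY)$. We say that $S'$ \emph{controls} a disc~$Y$ of~$\YY$ if, for each $a$ in~$S$, there exists $w_Y$ in~$M_{S'}$ such that $a\eta\le w_Y\eta$ holds for every point~$\eta$ of~$X$ that lies in a window of~$\YY$ over~$Y$.

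\begin{lemm}
\label{L:Control}
$(i)$ If $S'$ controls every disc of~$\YY$, then $S'$ dominates~$S$.

$(ii)$ If $\langle S'\rangle$ fixes no point of the windows over~$Y$, then $S'$ controls~$Y$.
\end{lemm}

\begin{proof}
$(i)$ Given~$a$, let $w$ be the product of the braids~$w_Y$, in any order. We have $w_Y\pre w$ for each~$Y$, and both $a$ and~$w$ fix the points that lie in no window. This gives $a\pre w$.

$(ii)$ We may assume that some window~$J$ over~$Y$ contains a point~$\eta$ of~$X$. Let $\zeta$ be the supremum of~$M_{S'}\eta$. Each element of~$S'$ maps $M_{S'}\eta$ into itself and moves none of its points downwards. So, if $\zeta$ lay in~$J$, it would be fixed by~$S'$. Hence $M_{S'}\eta$ is cofinal in~$J$.

Put $T=T_Y$, and let $a$ belong to~$S$. As $a$ commutes with~$T$, Lemma~\ref{L:Window}$(iii)$ gives an integer~$k$ such that $a\theta\le T^k\theta$ holds for all $\theta$ in~$J$. Choose $w_Y$ in~$M_{S'}$ satisfying $w_Y\eta\ge T^{k+1}\eta$. Every $\theta$ in~$J$ satisfies $T^j\eta\le\theta\le T^{j+1}\eta$ for some~$j$, and we deduce
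\[
w_Y\theta\ge T^{j+k+1}\eta\ge T^k\theta\ge a\theta.
\]
By Lemma~\ref{L:Window}$(ii)$, the same inequality holds in all windows over~$Y$.
\end{proof}

\section{A Key Lemma}
\label{S:Key}

Lemma~\ref{L:Control} leads us to describe the groups that do have a fixed point in a window. Apart from the groups supported in smaller discs, there is just one further case.

\subsection{Collapsing subdiscs}

For $k\ge2$, let $\Lambda'_k$ be the quotient of the line~$\Lambda$ associated with~$D_k$ in which the closure of each lift of~$\partial D_k$ is collapsed to a point. It is again a line, on which $B_k$ acts. The collapsed points and the lifts of the punctures are called the \emph{cusps} of~$\Lambda'_k$. We shall use the following consequences of the Nielsen--Thurston theory.

\begin{prop}
\label{P:NT}
$(i)$ No nontrivial power of the full twist has a fixed point in~$\Lambda'_k$.

$(ii)$ Assume that a subgroup of~$B_k$ preserves no nonempty family of proper discs, and that its image modulo the full twist is infinite. Then it contains a pseudo-Anosov braid.

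$(iii)$ If a pseudo-Anosov braid fixes a point~$\zeta$ of~$\Lambda'_k$, then $\zeta$ is not a cusp, and the stabilizer of~$\zeta$ in~$B_k$ is infinite cyclic.
\end{prop}

\begin{proof}
The full twist acts as a deck translation along~$\Pi$, whence~$(i)$. Point~$(ii)$ is Ivanov's theorem that an infinite irreducible group of mapping classes contains a pseudo-Anosov element~\cite{Ivanov}.

For $(iii)$, we use Nielsen's description of the lifts of a pseudo-Anosov map~\cite{HT,CB}. If the lift that fixes~$\Pi$ has fixed points in~$\Lambda'_k$, these are the vertices of the crowns that surround~$\Pi$ in the stable and the unstable lamination. So $\zeta$ is not a cusp, and a geodesic ending at~$\zeta$ projects to a ray that accumulates exactly on one of the two laminations. The stabilizer of~$\zeta$ therefore preserves this lamination, so its image modulo the full twist is virtually cyclic~\cite{McCarthy,Ivanov}. By~$(i)$, the stabilizer embeds in this image. Being torsion-free and nontrivial, it is infinite cyclic.
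\end{proof}

Now let $Y$ be a disc of a family~$\YY$, and let $\ZZ$ be a possibly empty family of proper subdiscs of~$Y$. Collapsing each disc of~$\ZZ$ to a puncture turns~$Y$ into a disc with $k$~punctures, where
\begin{equation}
\label{E:k}
k=|Y|-\sum_{Z\in\ZZ}(|Z|-1)\ge2.
\end{equation}
Let $g$ be an element of~$B(\YY)$ whose component in~$B(Y)$ preserves~$\ZZ$ up to isotopy. Then $g$ induces a braid~$\overline g$ of~$B_k$. This braid is trivial if and only if the component of~$g$ in~$B(Y)$ lies in~$B(\ZZ)$.

Let $J$ be a window over~$Y$. Consider the lift of $Y\setminus\bigcup\ZZ$ that is adjacent to the geodesic defining~$J$. Each of its other boundary geodesics cuts off a closed subinterval of~$J$. Collapsing these subintervals gives a non-decreasing surjection
\begin{equation}
\label{E:p}
p\colon J\to\Lambda'_k\qquad\text{satisfying}\qquad p(g\eta)=\overline g\,p(\eta).
\end{equation}
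A point of~$\Lambda'_k$ that is not a cusp has a single preimage under~$p$.

\subsection{Thin discs}

\begin{defi}
Let $G$ be a subgroup of~$B(\YY)$. A disc~$Y$ of~$\YY$ is \emph{thin} for~$G$ if there are
\begin{itemize}
\item[--] a family~$\ZZ$ of proper subdiscs of~$Y$ that is preserved by~$G$, and
\item[--] a pseudo-Anosov braid~$f$ of~$B_k$ that has a fixed point in~$\Lambda'_k$,
\end{itemize}
such that, for each $g$ in~$G$, we have $\overline g=f^{e(g)}$ for some integer~$e(g)$.
\end{defi}

This property only depends on the projection of~$G$ to~$B(Y)$, and it passes to subgroups. It forces $k\ge3$, since $B_2$ contains no pseudo-Anosov braid.

\begin{lemm}[Key Lemma]
\label{L:Key}
Assume that a subgroup~$G$ of~$B(\YY)$ fixes a point in a window over~$Y$. Then either $Y$ is thin for~$G$, or the projection of~$G$ to~$B(Y)$ is included in~$B(\ZZ)$ for some family~$\ZZ$ of proper subdiscs of~$Y$.
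\end{lemm}

\begin{proof}
Among the families of proper subdiscs of~$Y$ that are preserved by~$G$, choose one, $\ZZ$, for which the integer~$k$ of~\eqref{E:k} is minimal. Let $\overline G$ be the image of~$G$ in~$B_k$. By minimality, $\overline G$ preserves no nonempty family of proper discs. By~\eqref{E:p}, it fixes a point~$\zeta$ of~$\Lambda'_k$. So, by Proposition~\ref{P:NT}$(i)$, it embeds in the quotient of~$B_k$ by the full twist.

If $\overline G$ is finite, it is trivial because $B_k$ is torsion-free, and we are in the second case. Otherwise, $\overline G$ contains a pseudo-Anosov braid by Proposition~\ref{P:NT}$(ii)$. Then, by Proposition~\ref{P:NT}$(iii)$, the stabilizer of~$\zeta$ is generated by one braid~$f$. This braid is pseudo-Anosov, since one of its powers is. So $Y$ is thin for~$G$.
\end{proof}

\begin{lemm}
\label{L:Thin}
Assume that $(A,X)$ is admissible, that $S'\subseteq S\subseteq A\cap B(\YY)$ holds, and that $Y$ is thin for~$\langle S\rangle$. If some element~$b$ of~$S'$ satisfies $e(b)\ne0$, then $S'$ controls~$Y$.
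\end{lemm}

\begin{proof}
Replacing $f$ with~$f\inv$ if needed, we assume $e(b)>0$. Given $a$ in~$S$, choose $N\ge0$ with $Ne(b)>e(a)$. Let $\eta$ be a point of~$X$ that lies in a window over~$Y$, and put $\zeta=p(\eta)$.

Assume first that $f$ fixes~$\zeta$. Then $\zeta$ is not a cusp, so $\eta$ is its only preimage, and we have $a\eta=\eta=b^N\eta$.

Assume now that $f$ moves~$\zeta$. From $b\eta\ge\eta$ we get $f^{e(b)}\zeta\ge\zeta$, hence $f\zeta>\zeta$. We deduce
\[
p(a\eta)=f^{e(a)}\zeta<f^{Ne(b)}\zeta=p(b^N\eta),
\]
whence $a\eta<b^N\eta$. So $w_Y=b^N$ works in both cases.
\end{proof}

\section{Proof of the main result}
\label{S:Main}

We prove a more precise bound, which is suited to an induction.

\begin{defi}
A \emph{frame} for a set~$S$ of braids is a family~$\YY$ satisfying $S\subseteq B(\YY)$, in which some discs are \emph{marked}, every marked disc being thin for~$\langle S\rangle$. An unmarked disc~$Y$ has weight $|Y|-1$, and a marked one has weight $|Y|-2$. The \emph{weight} of the frame is the sum of the weights of its discs.
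\end{defi}

Every disc has weight at least~$1$. So a set with a frame of weight~$0$ generates the trivial monoid.

\begin{prop}
\label{P:Main}
Assume that $(A,X)$ is admissible, and that a subset~$S$ of~$A$ has a frame of weight $r\ge1$. Then we have $o(M_S)\le\omega^{\omega^{r-1}}$.
\end{prop}

\begin{proof}
We use induction on~$r$. Let $\YY$ be the given frame, and let $S'$ be a subset of~$S$ that does not dominate~$S$. Then $\YY$ is also a frame for~$S'$. We claim that $S'$ has a frame of smaller weight. By Lemma~\ref{L:Control}$(i)$, there is a disc~$Y$ in~$\YY$ that $S'$ does not control.

\smallskip\noindent\textbf{Case 1:} $Y$ is unmarked. By Lemma~\ref{L:Control}$(ii)$, the group $\langle S'\rangle$ fixes a point in a window over~$Y$, so the Key Lemma applies. If $Y$ is thin for~$\langle S'\rangle$, we mark it, and the weight drops by~$1$. Otherwise, we replace~$Y$ with the discs of~$\ZZ$, left unmarked. By~\eqref{E:k}, their total weight is $|Y|-k$, which is less than $|Y|-1$.

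\smallskip\noindent\textbf{Case 2:} $Y$ is marked. By Lemma~\ref{L:Thin}, we have $e(b)=0$ for every~$b$ in~$S'$. So the projection of~$S'$ to~$B(Y)$ lies in~$B(\ZZ)$, where $\ZZ$ is the family that witnesses thinness. We replace~$Y$ with the discs of~$\ZZ$, left unmarked. Here we have $k\ge3$, so their total weight $|Y|-k$ is less than $|Y|-2$.

\smallskip
This proves the claim. So either $M_{S'}$ is trivial, or we have $r\ge2$ and the induction hypothesis gives $o(M_{S'})\le\omega^{\omega^{r-2}}$. In both cases $o(M_{S'})$ is less than~$\omega^{\omega^{r-1}}$, and we conclude using Lemma~\ref{L:Cut}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Assume that $A$ is finite and $M_A$ is well-ordered. By Lemma~\ref{L:Criterion}, the pair $(A,M_A\xi)$ is admissible, and the type of~$M_A$ is at most~$o(M_A)$. The unmarked disc~$D_n$ is a frame for~$A$ of weight~$n-1$, so Proposition~\ref{P:Main} gives $o(M_A)\le\omega^{\omega^{n-2}}$.
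\end{proof}

\section{The order type of Laver monoids}
\label{S:Laver}

In this section, $A$ is a finite set of half-twists, and $\pre$ refers to the admissible pair~$(A,\Lambda)$. The case $n=2$ being obvious, we assume $n\ge3$.

\subsection{Connected sets}

Assume that $A$ is connected. Then the union~$U$ of the geodesics~$\partial Y_a$, for $a$ in~$A$, is connected. For $A=\{a\}$, we put $D(A)=Y_a$. Otherwise, $D(A)$ is the disc bounded by the geodesic isotopic to the outer boundary of a regular neighbourhood of~$U$. In the latter case, $\partial D(A)$ and~$U$ cobound an annulus without punctures. In both cases, $D(A)$ is the smallest disc containing~$U$.

The height satisfies $h(\{a\})=1$. If $A$ is not a singleton, we have
\[
h(A)=1+\max\{h(A')\mid A'\subseteq A,\ A'\text{ connected},\ D(A')\ne D(A)\}.
\]
We put $\alpha(A)=\omega^{\omega^{h(A)-1}}$.

\begin{exam}
Both the Artin generators and the Birman--Ko--Lee generators form a connected set of height~$n-1$. So Theorem~2 contains the order types found in~\cite{Burckel,Fromentin}. Any two non-commuting half-twists generate a monoid of type~$\omega^\omega$. The type of a disconnected set depends on the position of the components: $\{\sigma_1,\sigma_2,\sigma_4\}$ gives $\omega^{\omega+1}$, whereas $\{\sigma_1,\sigma_3,\sigma_4\}$ gives $\omega^{1+\omega}=\omega^\omega$.
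\end{exam}

\begin{lemm}
\label{L:Geo}
$(i)$ If $A$ is connected, every point in a window of~$D(A)$ lies in a window of~$Y_a$ for some $a$ in~$A$.

$(ii)$ If $\partial Y$ crosses~$\partial Y'$, each endpoint of a window of~$Y$ lies in a window of~$Y'$.

$(iii)$ For $Y\subsetneq Y'$, the closure of each window of~$Y$ lies in a window of~$Y'$.
\end{lemm}

\begin{proof}
$(i)$ This is clear if $A$ is a singleton. Otherwise, a geodesic that enters~$D(A)$ moves away from~$\partial D(A)$ in the annular cover of that curve. So it leaves the annulus between $\partial D(A)$ and~$U$ by crossing~$U$.

$(ii)$ A geodesic ending at such a point is asymptotic to a lift of~$\partial Y$, so it crosses lifts of~$\partial Y'$.

$(iii)$ Each lift of~$\partial Y$ lies inside a lift of~$Y'$, and lifts of distinct closed geodesics share no endpoint.
\end{proof}

As in the proof of Lemma~\ref{L:Control}$(ii)$, it follows from~$(i)$ that, for $A$ connected, the $M_A$-orbit of any point in a window of~$D(A)$ is cofinal in this window.

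\begin{prop}
\label{P:Upper}
If $A$ is connected, we have $o(M_A)\le\alpha(A)$.
\end{prop}

\begin{proof}
We use induction on~$h(A)$. Let $S$ be a subset of~$A$. If some component~$A'$ of~$S$ satisfies $D(A')=D(A)$, then $\langle S\rangle$ has no fixed point in the windows of~$D(A)$ by Lemma~\ref{L:Geo}$(i)$. Then $S$ dominates~$A$ by Lemma~\ref{L:Control}.

So, if $S$ does not dominate~$A$, all its components have height less than~$h(A)$. As they commute, $M_S$ is the product of the monoids they generate. The induction hypothesis and Proposition~\ref{P:JP} give $o(M_S)<\alpha(A)$, and Lemma~\ref{L:Cut} applies.
\end{proof}

\subsection{The lower bound}

For intervals $I,I'$, we write $I<I'$ if every point of~$I$ is less than every point of~$I'$. For an ordinal~$\alpha$, an \emph{$\alpha$-sequence on~$I$} is a sequence $(\beta_\lambda)_{\lambda<\alpha}$ of braids such that $\lambda<\mu$ implies $\beta_\lambda I<\beta_\mu I$. Its \emph{limit} is the supremum of the union of the intervals~$\beta_\lambda I$.

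\begin{prop}
\label{P:Lower}
Assume that $A$ is connected and contains~$a$. Let $I$ be a compact interval that lies in a window of~$Y_a$ and satisfies $I<aI$. Let $J$ be the window of~$D(A)$ that contains~$I$. Then $M_A$ contains an $\alpha(A)$-sequence on~$I$ with limit~$\sup J$.
\end{prop}

\begin{proof}
We use induction on $h=h(A)$. For $h=1$, the powers of~$a$ form the required sequence. Assume $h\ge2$. Choose a connected subset~$A'$ of height~$h-1$ with $D(A')\ne D(A)$, and put $D'=D(A')$ and $\alpha'=\alpha(A')$. There exists $b$ in~$A$ such that $\partial Y_b$ crosses~$\partial D'$, since otherwise the connected set~$U$ would be included in~$D'$.

\smallskip\noindent\textbf{Claim.} \emph{For all $\theta$ in~$J$ and $k\ge1$, the monoid~$M_A$ contains an $\alpha'^k$-sequence on some compact neighbourhood of~$\theta$, with limit in~$J$.}

\smallskip
Assume first $k=1$. By Lemma~\ref{L:Geo}$(i)$, the point~$\theta$ lies in a window of~$Y_{a_0}$ for some $a_0$ in~$A$. Choose a path $a_0,a_1,\dots,a_q=b$ in the non-commutation graph. The points $a_0^N\theta$ converge to the upper endpoint~$\theta_0$ of that window. If $q\ge1$, then $\theta_0$ lies in a window of~$Y_{a_1}$ by Lemma~\ref{L:Geo}$(ii)$, and the points $a_1^N\theta_0$ converge to the upper endpoint~$\theta_1$ of the latter window. Continuing in this way, we reach a point~$\theta_q$ that lies in a window~$J'$ of~$D'$.

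The closure of~$M_A\theta$ is invariant under~$M_A$, so it contains~$\theta_q$. By Lemma~\ref{L:Geo}$(iii)$, all the points~$\theta_i$ lie in~$J$, and so does the closure of~$J'$.

By Lemma~\ref{L:Geo}$(i)$, some element of~$A'$ moves~$\theta_q$. So the induction hypothesis applies to a small compact neighbourhood~$I'$ of~$\theta_q$, and it provides an $\alpha'$-sequence $(\beta_\lambda)$ on~$I'$ with limit~$\sup J'$. Choose $\beta$ in~$M_A$ that maps~$\theta$ into the interior of~$I'$. Then $(\beta_\lambda\beta)$ is an $\alpha'$-sequence on~$\beta\inv I'$, with limit in~$J$.

Now let $(\beta_\lambda)$ be an $\alpha'^k$-sequence on a neighbourhood~$V$ of~$\theta$, with limit~$\theta'$ in~$J$. By the case $k=1$, there is an $\alpha'$-sequence $(\gamma_\mu)$ on a neighbourhood~$V'$ of~$\theta'$, with limit in~$J$. For $\lambda$ large enough, we have $\beta_\lambda V\subseteq V'$. As $\alpha'^k$ is a power of~$\omega$, we can discard the smaller indices without changing the length of the sequence. Then the braids $\gamma_\mu\beta_\lambda$, ordered first by~$\mu$ and then by~$\lambda$, form an $\alpha'^{k+1}$-sequence on~$V$, with limit in~$J$. This proves the claim.

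\smallskip
Let $\theta$ be the upper endpoint of the window of~$Y_a$ that contains~$I$. It lies in~$J$, and every neighbourhood of~$\theta$ contains $a^NI$ for $N$ large enough. So the claim gives, for every~$k$, an $\alpha'^k$-sequence on~$I$ itself, with limit in~$J$.

All intervals so obtained lie in $[\min I,\sup J)$, and the orbit of~$\min I$ is cofinal in~$J$. So we can multiply the $k$th sequence on the left by an element of~$M_A$ in such a way that its intervals lie above those of the previous sequences, and that these intervals tend to~$\sup J$ as $k$ grows. The concatenation is a sequence on~$I$ of length
\[
\alpha'+\alpha'^2+\cdots=\alpha'^\omega=\alpha(A).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem 2}

We use induction on the number~$s$ of components, the case $s=0$ being trivial. As $\xi$ is moved by every half-twist, the geodesic from~$*$ to~$\xi$ crosses lifts of all the curves~$\partial Y_a$. Choose $a$ in~$A$ so that the first crossing occurs on a lift of~$\partial Y_a$. Let $C$ be the component of~$A$ that contains~$a$, and let $R$ be the monoid generated by $A\setminus C$. Then $R$ commutes with~$M_C$, and we have $M_A=M_CR$. Let $K$ and~$J$ be the windows of~$Y_a$ and~$D(C)$ that contain~$\xi$.

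Follow the geodesic from~$*$ to its first crossing, and then go to a cusp inside the adjacent lift of~$Y_a$. This path meets no lift of a curve~$\partial Y_b$ with $b$ outside~$C$. So its endpoint is a point of~$K$ that is fixed by~$R$. Its images under the powers of~$a$ are fixed by~$R$ as well, and one of them, say~$\theta$, satisfies $\xi\le\theta<a\xi$. Putting $I=[\xi,\theta]$, we obtain
\begin{equation}
\label{E:R}
R\xi\subseteq I\subseteq K\qquad\text{and}\qquad I<aI.
\end{equation}
In particular, $a$ is larger than every element of~$R$, so $C$ is the component~$A_1$. By the induction hypothesis, $R$ has order type~$\omega^b$, with $b=\omega^{h_s-1}+\dots+\omega^{h_2-1}$. Put $\alpha=\alpha(A_1)$. We have to prove that $M_A$ has type $\omega^b\cdot\alpha$.

For the lower bound, Proposition~\ref{P:Lower} provides an $\alpha$-sequence $(\beta_\lambda)$ on~$I$. By~\eqref{E:R}, the sets $\beta_\lambda R$ are subsets of~$M_A$ that are arranged in increasing order. Each of them has type~$\omega^b$. So the type of~$M_A$ is at least $\omega^b\cdot\alpha$.

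For the upper bound, let $m$ belong to~$M_A$. By~\eqref{E:R}, the point $m\xi$ lies in~$J$, so there exists $w$ in~$M_C$ satisfying $w\xi>m\xi$. Put $Q=\{\beta\in M_C\mid w\not\pre\beta\}$. For $\beta$ in $M_C\setminus Q$ and $r$ in~$R$, we have
\[
\beta r\xi\ge\beta\xi\ge w\xi>m\xi.
\]
So the initial segment of~$M_A$ determined by~$m$ is included in~$QR$. Multiplication is a non-decreasing map from $(Q,\pre)\times(R,\le)$ to $(M_A,\le)$. Hence this initial segment has type at most $o(Q)\otimes\omega^b$.

By Propositions~\ref{P:Upper} and~\ref{P:JP}$(i)$, we have $o(Q)<\alpha$. So $o(Q)\le\omega^c\cdot j$ holds for some $c<\omega^{h_1-1}$ and some finite~$j$. As $b\oplus c$ is less than $b+\omega^{h_1-1}$, we obtain
\[
o(Q)\otimes\omega^b\le\omega^{b\oplus c}\cdot j<\omega^{b+\omega^{h_1-1}}=\omega^b\cdot\alpha.
\]
So every proper initial segment of~$M_A$ has type less than $\omega^b\cdot\alpha$, and the proof is complete.\qed

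\subsection{The list of order types}

\begin{proof}[Proof of the Corollary]
Put $D_i=D(A_i)$. Any two of these discs are disjoint or strictly nested. If $D_j$ lies inside~$D_i$, then the curves of~$A_i$ separate it from~$\partial D_n$. The previous proof then shows that $A_i$ comes before~$A_j$.

Call \emph{items} of~$D_i$ the maximal discs~$D_j$ strictly inside~$D_i$, together with the punctures of~$D_i$ that lie in no such disc. Let $k_i$ be the number of items. For $A'$ a connected subset of~$A_i$, each item is either inside~$D(A')$ or disjoint from it. The number of items inside~$D(A')$ is at least~$2$, and it increases strictly with~$D(A')$. So we have $h_i\le k_i-1$. Summing over all discs~$D_i$ included in a given disc~$D_j$, we find
\begin{equation}
\label{E:Sum}
\sum_{D_i\subseteq D_j}h_i\le|D_j|-1.
\end{equation}

If all heights are~$1$, then $A$ consists of $k$ half-twists with disjoint supports, and we obtain~$\omega^k$ with $2k\le n$. Otherwise, let $k$ be the number of components that come before the first component of height at least~$2$. These are single half-twists, and their discs lie inside no other disc~$D_j$. So the remaining discs involve at most $n-2k$ punctures. By~\eqref{E:Sum}, the remaining heights have sum at most $n-2k-1$. The Cantor normal form of the exponent in Theorem~2 is $\omega^{e_1}+\dots+\omega^{e_t}+k$, where the numbers $e_i+1$ are some of these heights. This gives the inequality in~$(ii)$.

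Conversely, the half-twists $\sigma_{n-1},\sigma_{n-3},\dots,\sigma_{n-2k+1}$ realize~$\omega^k$. To realize an ordinal as in~$(ii)$, we add components on the first $n-2k$ strands. Start with the Artin generators of a disc with $e_1+2$ punctures. Next, for $i=2,\dots,t$, take $e_i+1$ new punctures, and join them by a closed polygon that surrounds the disc built so far. The half-twists along the sides of this polygon form a connected set. Adding the sides one at a time strictly increases the disc at each step, so this set has height $e_i+1$. We have used $e_1+\dots+e_t+t+1$ punctures. The $k$~single half-twists come first, and the other components follow from the outside inwards. So Theorem~2 gives the required ordinal.
\end{proof}

\section{Undecidability}
\label{S:Undec}

We use Mihailova's theorem~\cite{Mihailova}: if $H$ is a free group of rank~$2$, then $H\times H$ has a finitely generated subgroup with an undecidable membership problem. Makanina~\cite{Makanina} applied it to the membership problem in braid groups. Here we have to convert membership into a failure of Condition~$(ii)$ of Lemma~\ref{L:Criterion}.

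\begin{proof}[Proof of Theorem 3]
It is enough to consider $n=8$. For $p<q$, let
\[
a_{p,q}=\sigma_p\cdots\sigma_{q-2}\,\sigma_{q-1}\,\sigma_{q-2}\inv\cdots\sigma_p\inv
\]
be the Birman--Ko--Lee generator. By the relations of~\cite{BKL}, we can define two homomorphisms from~$B_3$ to~$B_8$ by
\[
\iota_1\colon\sigma_1\mapsto\sigma_1,\ \sigma_2\mapsto a_{2,8},
\qquad
\iota_2\colon\sigma_1\mapsto\sigma_3,\ \sigma_2\mapsto a_{4,7}.
\]
Their images commute with each other and with~$\sigma_5$. The map~$\iota_1$ sends $\sigma_2$-positive braids to $\sigma_7$-positive braids. The map~$\iota_2$ sends them to $\sigma_6$-positive braids, and its image lies in~$B_7$. We put $\iota(u_1,u_2)=\iota_1(u_1)\,\iota_2(u_2)$.

In~$B_3$, the braids $t=\sigma_1^2$ and $s=\sigma_2^2$ generate a free group of rank~$2$. Its subgroup~$F$ generated by $t$, $s^2$ and $sts\inv$ is free on these three elements. Let $H$ be generated by the last two, and let $\rho\colon F\to H$ be the retraction that kills~$t$.

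For $u$ in~$F$, we have $u\inv tu>1$ by Proposition~\ref{P:SW}. So $u\inv tu$ is either $\sigma_2$-positive or a power of~$\sigma_1$. In the latter case it equals~$t$, by the exponent sum, and so $u$ is a power of~$t$. Therefore, for $u=(u_1,u_2)$ in $F\times F$, the braid
\begin{equation}
\label{E:Test}
\iota_1(u_1\inv tu_1)\;\iota_2(u_2\inv tu_2)\;\sigma_5\inv
\end{equation}
behaves as follows. It is $\sigma_7$-positive for $u_1\notin\langle t\rangle$. It is $\sigma_6$-positive for $u_1\in\langle t\rangle$ and $u_2\notin\langle t\rangle$. For $u\in\langle t\rangle\times\langle t\rangle$, it is equal to $\sigma_1^2\sigma_3^2\sigma_5\inv$, which is less than~$1$.

Let $L$ be a subgroup of $H\times H$ with an undecidable membership problem, generated as a monoid by $h_1,\dots,h_q$. Let $\Delta^2$ be the full twist of~$B_8$, and choose~$N$ so that each braid $\Delta^{2N}\iota(h_i)$ is positive. For $c$ in $H\times H$, put
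\[
\tau_c=c\,(t,t)\,c\inv,\qquad g_c=\iota(\tau_c)\,\sigma_5\inv,\qquad
A_c=\{\Delta^{2N}\iota(h_1),\dots,\Delta^{2N}\iota(h_q),\,g_c\}.
\]
We claim that $M_{A_c}$ is well-ordered if and only if $c$ does not belong to~$L$.

Every conjugate of a positive braid is at least~$1$. So, by Lemma~\ref{L:Criterion}, the monoid~$M_{A_c}$ fails to be well-ordered if and only if $\beta\inv g_c\beta<1$ holds for some $\beta$ in~$M_{A_c}$. Up to powers of $\Delta^2$ and~$\sigma_5$, which commute with all the generators, the elements of~$M_{A_c}$ are the braids~$\iota(m)$, where $m$ is a product of $h_1,\dots,h_q$ and~$\tau_c$. For such an element~$\beta$, the conjugate $\beta\inv g_c\beta$ is the braid~\eqref{E:Test} with $u=c\inv m$. Hence $M_{A_c}$ fails to be well-ordered if and only if some such product~$m$ lies in $c\,(\langle t\rangle\times\langle t\rangle)$.

If $c$ belongs to~$L$, then $m=c$ works. Conversely, assume that $m$ works, and apply $\rho\times\rho$. This map kills~$\tau_c$ and fixes each~$h_i$, so it sends~$m$ into~$L$. It also sends~$m$ to~$c$. So $c$ belongs to~$L$, which proves the claim and the theorem.
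\end{proof}

\begin{rema}
The proofs of Theorems~1 and~2 use no property of the point~$\xi$ except that its stabilizer is trivial. So both statements remain valid for the ordering defined by any such point.

Several questions are left open. We do not know which ordinals below~$\omega^{\omega^{n-2}}$ occur for arbitrary generators, nor the least~$n$ for which the conclusion of Theorem~3 holds. Also, our results do not settle Laver's conjecture that the braids acting on a given sequence of self-distributive colours form a well-ordered set, see~\cite{Shelf}. These sets are not presented as finitely generated monoids, so Lemma~\ref{L:Criterion} does not apply to them.
\end{rema}

\end{document}
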